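\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Cb}{\mathbb{C}}

\begin{document}

\title[The structure of hereditarily antisymmetric algebras]
{A short proof of the structure theorem for hereditarily antisymmetric
operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Weaver's structure theorem for
hereditarily antisymmetric operator algebras in finite dimensions. It uses
only elementary linear algebra.
\end{abstract}

\maketitle

By an {\it operator algebra} I will mean a subalgebra $\Ac$ of
$M_n = B(\Cb^n)$. It need not be closed under adjoints, and it need not
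contain the identity $I$; when it does contain $I$ it is called {\it unital}.
One calls $\Ac$ {\it antisymmetric} when
$\Ac \cap \Ac^* \subseteq \Cb\cdot I$, a notion due to Szyma\'nski \cite{Sz}.

Weaver \cite{W} strengthened this condition to ``hereditary'' antisymmetry
(Definition \ref{hadef}) and put forward the resulting algebras as quantum
analogs of finite posets. His main result (\cite{W}, Theorem 5.9; Theorem
\ref{mainthm} below) says that the elements of such an algebra can be brought
simultaneously into something resembling Jordan form, using a basis whose
blocks are orthonormal but are, in a precise sense, not orthogonal to one
another.

The proof in \cite{W}, which is the only earlier one I know, begins by
triangularizing the algebra with the help of Burnside's theorem. A second
induction then separates the blocks. At each step it corrects the last basis
vector, locates an extremal matrix entry which violates the desired form,
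transfers that entry to a two-dimensional subquotient by way of a ``companion
subspace'', and reaches a contradiction by counting dimensions. Afterwards the
blocks are orthonormalized, and their nonorthogonality is proven using a
decomposition of the algebra into diagonal and nilpotent parts.

I will show that the basis can be built directly. The point is that every
eigenspace of every element of a hereditarily antisymmetric algebra contains a
common eigenvector for the whole algebra, and that this remains true modulo
any invariant subspace (Proposition \ref{eigen}). So we can run the usual
proof of Schur's triangularization theorem while asking for the same
eigenvalue at every step. Each run produces one block, already invariant and
already orthonormal. Burnside's theorem, the second induction, companion
subspaces, the dimension count, and the diagonal plus nilpotent decomposition
all become unnecessary.

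Several ideas are borrowed, although no result from the references is assumed.
The minimal rank argument in Lemma \ref{rankone} is adapted from the
elementary proofs of Burnside's theorem; see \cite{HR} and Section 1.2 of
\cite{RR}. The hypothesis of that lemma is familiar from Norton's
irreducibility test (see \cite{HoR}). From \cite{W} come the ideas of
producing a rank one orthogonal projection on a cyclic subspace (Theorem 4.9
there), of using a single operator to tell the blocks apart (Lemma 5.8), and
of testing nonorthogonality on a two-dimensional subquotient (Theorem 5.6).

As for notation, if $\Fc$ is a subspace of $\Cb^n$ with orthogonal projection
$P$, then $B_\Fc = PB|_\Fc \in B(\Fc)$ denotes the compression of $B \in M_n$
to $\Fc$, and $\Ac_\Fc = \{B_\Fc: B \in \Ac\}$. The unitization
$\Ac + \Cb\cdot I$ is written $\Ac^+$. The symbol $I$ stands for the identity
on whichever space is under discussion, $\oplus$ is reserved for orthogonal
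sums, and inner products are linear in the first variable.

\section{Hereditary antisymmetry}

Let $\Ac \subseteq M_n$ be an operator algebra. A subspace is {\it invariant}
if every element of $\Ac$ (equivalently, of $\Ac^+$) maps it into itself. A
subspace $\Fc$ is {\it semi-invariant} if there is an invariant subspace
$\Ec \perp \Fc$ such that $\Ec \oplus \Fc$ is also invariant. In that case
$$B_\Fc v \in Bv + \Ec \qquad (B \in \Ac^+,\ v \in \Fc).$$
In other words, $B_\Fc$ is the operator induced by $B$ on
$(\Ec \oplus \Fc)/\Ec \cong \Fc$. Hence $B \mapsto B_\Fc$ is a homomorphism
on $\Ac^+$, and $\Ac_\Fc$ is an operator algebra with unitization
$\Ac^+_\Fc$.

\begin{defi}[\cite{W}, Definition 2.1]\label{hadef}
The algebras $\Ac_\Fc$, for $\Fc$ semi-invariant, are the {\it subquotients}
of $\Ac$. If all of them are antisymmetric then $\Ac$ is {\it hereditarily
antisymmetric}.
\end{defi}

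This hypothesis will be used only through the following observation, which
also takes care of nonunital algebras (compare Proposition 3.2 of \cite{W}).

\begin{lemma}\label{noproj}
If $\Ac \subseteq M_n$ is hereditarily antisymmetric and $\Fc$ is
semi-invariant, then the only orthogonal projections in $\Ac^+_\Fc$ are $0$
and $I$.
\end{lemma}

\begin{proof}
Let $Q \in \Ac^+_\Fc$ be an orthogonal projection and choose $c \in \Cb$ with
$Q - cI \in \Ac_\Fc$. Being an ideal of $\Ac^+_\Fc$, the algebra $\Ac_\Fc$
contains $(Q - cI)Q = (1-c)Q$ and $(Q - cI)(I - Q) = -c(I - Q)$. So it
contains $Q$ or $I - Q$, and antisymmetry forces $Q$ to be a scalar.
\end{proof}

\section{Common eigenvectors}

We need a way to find orthogonal projections in an algebra. The next lemma
provides one.

\begin{lemma}\label{rankone}
Let $\Fc$ be a finite dimensional complex Hilbert space, let
$\Bc \subseteq B(\Fc)$ be a unital algebra, and let $C \in \Bc$ be singular.
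Suppose that $\Bc v = \Fc$ for every nonzero $v \in {\rm ker}(C)$. Then $\Bc$
contains an orthogonal projection of rank one.
\end{lemma}

\begin{proof}
There is a nonzero $T \in \Bc$ with $CT = 0$: the minimal polynomial of $C$
has the form $zq(z)$, and $q(C)$ will do. Choose such a $T$ of least rank and
fix a nonzero $v \in {\rm ran}(T)$. Then $Cv = 0$, so $\Bc v = \Fc$.

For any $B \in \Bc$ the operator $TB$ maps ${\rm ran}(T)$ into itself, and so
it has an eigenvalue $\mu$ on that subspace. Then $S = (TB - \mu I)T \in \Bc$
has smaller rank than $T$ and satisfies $CS = 0$. Therefore $S = 0$, and in
particular $TBv = \mu v$. Since $\Bc v = \Fc$, this shows that
${\rm ran}(T) = \Cb v$.

Thus $T = \langle\,\cdot\,, w\rangle v$ for some nonzero $w \in \Fc$. Choose
$B \in \Bc$ with $Bv = w/\|w\|^2$. Then $BT$ is the orthogonal projection onto
$\Cb w$.
\end{proof}

Notice that $\Bc$ is allowed to have nontrivial invariant subspaces. The lemma
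applies to a full matrix algebra, but also to the upper triangular $2\times 2$
matrices, with $C = {\rm diag}(1,0)$. These are the two kinds of subquotient
which are excluded, separately, in the two inductions of \cite{W}. That is why
one proposition can now do the work of both.

\begin{prop}\label{eigen}
Let $\Ac \subseteq M_n$ be hereditarily antisymmetric, let $\Ec$ be an
invariant subspace, let $A \in \Ac$, and let $\lambda$ be any eigenvalue of
$A_{\Ec^\perp}$. Then there is a unit vector $v \perp \Ec$ such that
$\Ec \oplus \Cb v$ is invariant and $Av \in \lambda v + \Ec$.
\end{prop}

\begin{proof}
Consider the subspaces $\Fc \subseteq \Ec^\perp$ such that $\Ec \oplus \Fc$ is
invariant and $\Fc$ contains a nonzero vector $v$ with
$Av \in \lambda v + \Ec$. One of them is $\Ec^\perp$. Let $\Fc$ be a minimal
one; we have to show that $\dim \Fc = 1$.

Put $\Bc = \Ac^+_\Fc$ and $C = A_\Fc - \lambda I \in \Bc$, so that
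${\rm ker}(C) = \{v \in \Fc: Av \in \lambda v + \Ec\} \neq \{0\}$. For any
nonzero $v \in {\rm ker}(C)$, the subspace $\Bc v \subseteq \Fc$ contains $v$,
and $\Ec \oplus \Bc v = \Ec + \Ac^+ v$ is invariant. So $\Bc v = \Fc$ by
minimality. Lemma \ref{rankone} now yields a rank one orthogonal projection in
$\Bc$, and by Lemma \ref{noproj} it is the identity on $\Fc$.
\end{proof}

\section{Structure analysis}

To state the theorem we need some terminology from \cite{W} (Definitions 3.7,
5.4, and 5.5).

\begin{defi}
A {\it block ordered basis} of $\Cb^n$ is an ordered vector space basis
$$(v^1_1, \ldots, v^1_{n_1}, \ldots, v^k_1, \ldots, v^k_{n_k})$$
divided into nonempty blocks as indicated. It is {\it normalized} if each
block is orthonormal. An operator is {\it Jordanesque} for this basis if its
matrix is block diagonal, with blocks of sizes $n_1, \ldots, n_k$, and each
of these blocks is upper triangular with all of its diagonal entries equal.

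Write $\Ec^j_m = {\rm span}\{v^j_1, \ldots, v^j_m\}$, with $\Ec^j_0 = \{0\}$.
The basis is {\it suitably nonorthogonal} if
$$\langle Pv^j_{m_j + 1}, v^{j'}_{m_{j'} + 1}\rangle \neq 0 \eqno{(*)}$$
whenever $0 \leq m_l \leq n_l$ for $1 \leq l \leq k$, the indices $j < j'$
satisfy $m_j < n_j$ and $m_{j'} < n_{j'}$, and $P$ is the orthogonal
projection onto $(\Ec^1_{m_1} + \cdots + \Ec^k_{m_k})^\perp$.
\end{defi}

\begin{theo}[Weaver]\label{mainthm}
For any hereditarily antisymmetric operator algebra $\Ac \subseteq M_n$,
unital or not, $\Cb^n$ has a block ordered basis which is normalized, is
suitably nonorthogonal, and makes every element of $\Ac$ Jordanesque.
\end{theo}

\begin{proof}
Choose $A \in \Ac$ with as many distinct eigenvalues as possible. Call them
$\lambda_1, \ldots, \lambda_k$ and let $n_1, \ldots, n_k$ be their algebraic
multiplicities.

For each $j$ separately, we construct orthonormal vectors
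$v^j_1, \ldots, v^j_{n_j}$ such that, for $1 \leq m \leq n_j$, the subspace
$\Ec^j_m$ is invariant for $\Ac$ and
$$Av^j_m \in \lambda_j v^j_m + \Ec^j_{m-1}. \eqno{(\dagger)}$$
Suppose the first $m$ vectors have been found, where $0 \leq m < n_j$, and put
$\Ec = \Ec^j_m$. By ($\dagger$), the characteristic polynomial of $A$ is
$(z - \lambda_j)^m$ times that of $A_{\Ec^\perp}$. So $\lambda_j$ is an
eigenvalue of $A_{\Ec^\perp}$, and Proposition \ref{eigen} supplies
$v^j_{m+1}$.

The subspace $\Ec^j_{n_j}$ has dimension $n_j$ and is annihilated by
$(A - \lambda_j I)^{n_j}$, so it is the generalized eigenspace of $A$ for
$\lambda_j$. As $\Cb^n$ is the direct sum of the generalized eigenspaces, the
vectors $v^j_m$ form a normalized block ordered basis.

Let $B \in \Ac$. Since every $\Ec^j_m$ is invariant, the matrix of $B$ is
block diagonal with upper triangular blocks. The eigenvalues of
$A + tB \in \Ac$ are therefore the numbers $\lambda_j + tb$, where
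$1 \leq j \leq k$ and $b$ is a diagonal entry of the $j$th block of $B$. For
small $t \neq 0$ no two blocks contribute the same number, so by maximality of
$k$ each block contributes only one. That is, $B$ is Jordanesque.

Finally, let $m_1, \ldots, m_k$, $j$, $j'$, and $P$ be as in ($*$), and put
$$\Ec = \Ec^1_{m_1} + \cdots + \Ec^k_{m_k},\qquad x = Pv^j_{m_j+1},\qquad
y = Pv^{j'}_{m_{j'}+1},$$
and $\Fc = {\rm span}\{x,y\}$. Then $\Ec$ is invariant, and so is
$\Ec \oplus \Fc$, because it is the subspace obtained by increasing $m_j$ and
$m_{j'}$ by one. Thus $\Fc$ is semi-invariant and two-dimensional, and
($\dagger$) gives $A_\Fc x = \lambda_j x$ and $A_\Fc y = \lambda_{j'} y$. The
inner product in ($*$) equals $\langle x,y\rangle$. If it were zero, then
$(A_\Fc - \lambda_{j'}I)/(\lambda_j - \lambda_{j'}) \in \Ac^+_\Fc$ would be
the orthogonal projection of $\Fc$ onto $\Cb x$, contrary to Lemma
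\ref{noproj}. So the basis is suitably nonorthogonal.
\end{proof}

The proof in \cite{W} also shows that $\Ac$ ``distinguishes blocks'', meaning
that any two blocks carry different diagonal values for some element of $\Ac$.
We get this too, since $A$ serves for all pairs at once. And the fact that
$\Ac$ is upper triangular for some orthonormal basis (\cite{W}, Corollary
5.2), which was the starting point of the original argument, now follows by
applying the Gram-Schmidt process to the basis just constructed.

\begin{thebibliography}{9}

\bibitem{HR}
I.\ Halperin and P.\ Rosenthal, Burnside's theorem on algebras of matrices,
{\it Amer.\ Math.\ Monthly} {\bf 87} (1980), 810.

\bibitem{HoR}
D.\ F.\ Holt and S.\ Rees, Testing modules for irreducibility,
{\it J.\ Austral.\ Math.\ Soc.\ Ser.\ A} {\bf 57} (1994), 1--16.

\bibitem{RR}
H.\ Radjavi and P.\ Rosenthal, {\it Simultaneous Triangularization},
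Springer, 2000.

\bibitem{Sz}
W.\ Szyma\'nski, Antisymmetric operator algebras, I,
{\it Ann.\ Polon.\ Math.} {\bf 37} (1980), 263--274.

\bibitem{W}
N.\ Weaver, Hereditarily antisymmetric operator algebras, arXiv:1902.09989.
(Numbering refers to the version dated April 20, 2019.)

\end{thebibliography}

\end{document}
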